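# Online Graph Partitioning with Polynomial Dependence on the Augmentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online graph partitioning, $k\ell$ vertices start on $\ell$ servers of capacity $k$, and edges arrive one at a time. An algorithm must keep every connected component on one server, may overfill a server by $\epsilon k$, and pays for each vertex it moves. Henzinger, Neumann, Räcke and Schmid (SODA'21) proved that the randomized competitive ratio is $\Theta(\log\ell+\log k)$ for constant $\epsilon$. Their upper bound hides a factor $(1/\epsilon)^{O(1/\epsilon^4)}$, and they asked whether a polynomial factor is possible.

We show that it is. With $\tilde O$ hiding only factors polylogarithmic in $1/\epsilon$, we obtain the ratios $\tilde O(\epsilon^{-5}\log\ell+\epsilon^{-3}\log k)$ and $\tilde O(\log k+\epsilon^{-1}\log^3\ell)$. We also prove a lower bound of $(1/\epsilon)^{1-o(1)}$ for $k,\ell\ge1/\epsilon$, so the exponent of $1/\epsilon$ in the second ratio is optimal. The algorithms maintain the optimum of a randomly perturbed dynamic program. The lower bound embeds an error-correcting code into a packing instance.

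## 1 Introduction

A data center saves network traffic when processes that talk to each other share a server. The communication pattern is usually not known in advance, and migrating a process is expensive. Henzinger, Neumann and Schmid [11] modeled this as *online graph partitioning*. Each of $\ell$ servers initially holds $k$ vertices. Edges arrive online, and after each arrival every connected component must lie on a single server. It is promised that the final components can be packed with exactly $k$ vertices per server. The online algorithm may place $(1+\epsilon)k$ vertices on a server. Its number of vertex moves is compared with the cheapest way to reach an exact packing.

For constant $\epsilon$, Henzinger, Neumann, Räcke and Schmid [10] determined the competitive ratio. It is $\Theta(\log\ell+\log k)$ for randomized algorithms and $\Theta(\ell\log k)$ for deterministic ones. Both upper bounds contain a factor $(1/\epsilon)^{O(1/\epsilon^4)}$, which comes from the sensitivity of an integer linear program (ILP). They left open whether these ratios can be reached with polynomial dependence on $1/\epsilon$.

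### 1.1 Our Contributions

We answer this question and determine the correct power of $1/\epsilon$. Throughout, $\tilde O$ hides factors polylogarithmic in $1/\epsilon$ and nothing else.

- There is a randomized algorithm with ratio $\tilde O(\epsilon^{-5}\log\ell+\epsilon^{-3}\log k)$ (Theorem 13). This is tight in $\ell$ and $k$ and polynomial in $1/\epsilon$.
- There is a randomized algorithm with ratio $\tilde O(\log k+\epsilon^{-1}\log^3\ell)$ (Theorem 11).
- Every randomized algorithm has ratio at least $\min\{\ell,k,1/\epsilon\}^{1-o(1)}$ (Theorem 15).
- There is a deterministic algorithm with ratio $\tilde O(\epsilon^{-2}\ell\log k)$ (Theorem 9).

Combine the second and third results with the $\Omega(\log k)$ bound of [10]. If $k,\ell\ge1/\epsilon$ and $\log\ell\le(1/\epsilon)^{o(1)}$, the optimal randomized ratio is
$$(\log k+1/\epsilon)\cdot(1/\epsilon)^{\pm o(1)}.$$
The bounds hold for every $\epsilon$, so they also cover the problem without augmentation (Corollary 14). For fixed $\epsilon$ the algorithms use polynomially many arithmetic operations on reals. The degree of this polynomial grows with $1/\epsilon$.

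**Technical Novelty.** We do not try to make each repair of the schedule cheap. We bound how often expensive repairs happen.

Each server holds a *plan*, which guesses the large components it will ever give away or receive. Plans are defined so that an invalid plan never becomes valid again. They interact only through $\tilde O(1/\epsilon)$ balance equations. A dynamic program over a tree can therefore find a compatible set of plans, using partial sums of these equations as states.

We add exponential noise to the transitions of this program, scaled by the volume that depends on them, and we maintain the perturbed optimum. Its value only falls over time, and the fall pays for the changes. The ratio then depends on the depth of the tree and on the *logarithm* of the number of states. In particular, we do not need a program of size $\mathrm{poly}(1/\epsilon)$, which [10] suggested as a prerequisite.

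A balanced tree over the servers gives the optimal power of $1/\epsilon$. A tree over the possible histories of a server has depth independent of $\ell$, and gives the optimal power of $\log\ell$.

**Future Directions.** We do not obtain both optimal powers with one algorithm. We conjecture that the ratio $O(\log\ell+\log k)+(1/\epsilon)^{1+o(1)}$ is achievable. The exact dependence on $\epsilon$ for deterministic algorithms also remains open.

### 1.2 Related Work

Without augmentation, the deterministic ratio is $\Theta(k\ell)$ [14]. Räcke, Schmid and Zabrodin [16] allow the offline solution to split components, and use the algorithm of [10] as a subroutine. For arbitrary communication requests, see [1, 4, 17]. The analysis in [4] bounds single repairs through Graver bases and is exponential in $k$. Deppert, Fischer, Mathwieser and Verschae [8] recently proved that deterministic $(1+\epsilon)$-competitive makespan scheduling needs a worst-case migration factor of $2^{\Omega(1/\epsilon)}$. This suggests that bounding repairs one at a time will not give polynomial dependence.

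Several of our tools are borrowed. Majority colors, moving the smaller component, and the separate treatment of small components come from [10, 11]. Rounding large items follows [12], and dynamic programming over partial sums follows [15]. The perturbation is the follow-the-perturbed-leader method of Kalai and Vempala [13]. Stacking learning algorithms along a tree is familiar from metrical task systems [2]. The seats in Section 6.3 play the role that finely-competitive paging [5] plays in [10].

The lower bound uses product codes, the ring gadget from the hardness proof for three-dimensional matching [9], and Behrend's convexity argument [3]. Related numerical encodings appear in hardness results for scheduling and packing [6, 7].

**Organization.** Section 2 fixes notation. Sections 3–5 reduce the problem to a game about plans and give the deterministic bound. Section 6 gives the randomized algorithms and Section 7 the lower bound. Lemmas stated without proof are proved in Appendix A.

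## 2 Preliminaries

Let $k,\ell\ge2$. Logarithms are binary. A vertex has volume $1/k$, and its *color* is its initial server. Components are called *pieces*, and $|p|$ is the volume of a piece $p$. Cost is moved volume.

Fix an optimal final assignment, and let $\sigma(p)$ be the server to which it sends $p$. A vertex is *misplaced* if it is not sent to its color. Then $\mathrm{OPT}$ is the total misplaced volume. Let $o_s$ be the misplaced volume of color $s$. All final loads are $1$, so $o_s$ is also the misplaced volume sent to $s$. Our ratios have no additive constant, and the adversary is oblivious.

For the upper bounds we let $\epsilon\le1/4$ be a power of two and allow load $1+2\epsilon$. Rescaling $\epsilon$ gives the stated results. We also assume $k>1/\epsilon$. Otherwise, cut each vertex into equal parts so that $k$ becomes $\Theta(1/\epsilon)$, and begin the input by merging the parts of each vertex. Put $\lambda=1+\log(1/\epsilon)$.

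**Ranks and Homes.** Edges inside a piece are ignored. Any other edge *merges* pieces $p_1,p_2$ with $|p_1|\le|p_2|$ into a piece $p$. The *rank* of a piece $q$ is $\lfloor\log|q|\rfloor$, so $p$ has higher rank than $p_1$. A piece is *large* if its volume is at least $\epsilon$, and *small* otherwise. Large pieces have $\lambda$ possible ranks.

The *home* of a singleton is its color. If $p$ has the rank of $p_2$, it inherits the home of $p_2$, or the lack of one. Otherwise its home is the color of more than half of its vertices, and it has no home if there is no such color. A piece $q$ is *stray* if $\sigma(q)$ is not its home. Let $f_s$ be the largest value so far of the volume of vertices that have a color other than $s$ and lie in pieces with home $s$.

**Lemma 1.**
(a) More than a quarter of a piece with home $s$ has color $s$.
(b) At least a quarter of a stray piece is misplaced.
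(c) $f_s\le4o_s$.

**Types of Merges.** We give every merge a *toll*.

- A merge is *pure* if $p_1,p_2,p$ have the same server as home. Its toll is $0$.
- It is *resetting* if $p$ has higher rank than $p_2$ and the two do not share a server as home. Its toll is $|p|$.
- Every other merge is *mixed*. Its toll is $|p_1|$.

**Lemma 2.** The total toll is $O(\log k)\,\mathrm{OPT}$. The total toll of merges in which $p$ is large is at most $16\lambda\,\mathrm{OPT}$.

## 3 Algorithmic Framework

**Sizes.** Let $\eta$ be the largest power of two with $\eta\le\epsilon/(4\lambda)$, and let $\delta=\eta\epsilon$. The set $\mathcal G$ of *sizes* contains $2$ and, for each integer $i$ with $\log\epsilon\le i\le0$, the multiples of $\eta2^i$ in $[2^i,2^{i+1})$. All sizes are multiples of $\delta$, and $d=|\mathcal G|=\tilde O(1/\epsilon)$. Rounding a number in $[\epsilon,2]$ up to $\mathcal G$ increases it by a factor of at most $1+\eta$.

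**Agents and Records.** There are $N=\ell+2\ell/\epsilon$ *agents*: the servers and $2\ell/\epsilon$ auxiliary agents. Every large piece has an *owner*, which is its home if it has one. If a merge creates a large piece without a home, the owner is an unused auxiliary agent when the merge is resetting, and the owner of $p_2$ otherwise.

Each agent keeps a *record* of *items*, numbered in order of arrival and partitioned into *bundles*. Every large piece corresponds to one bundle of its owner. An item has an *entry size* in $\mathcal G\cup\{0\}$ and a *credit*, initially $0$. Its *weight* is its entry size plus its credit rounded up to a multiple of $\delta$. A merge in which $p$ is large is recorded as follows.

1. Each large $p_i$ whose owner differs from that of $p$ is *transferred*. Let $g$ be the weight of its bundle, rounded up to $\mathcal G$. The bundle is marked as *departed with size $g$*. The owner of $p$ receives a new item with entry size $g$, which forms the new bundle of $p_i$.
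2. If $p_1$ and $p_2$ are large, their bundles are joined. If only $p_2$ is large, $|p_1|$ is credited to the first item of its bundle. If both are small, the owner of $p$ receives a new item with entry size $0$, and $|p|$ is credited to it.

We break these changes into *events*, each concerning one agent. An event is an arrival, a weight increase by $\delta$, a join or a departure.

**Lemma 3.**
(a) The auxiliary agents suffice.
(b) An agent receives at most $4\lambda/\epsilon$ items and has $\tilde O(\epsilon^{-2})$ events. There are $\tilde O(\ell\epsilon^{-2})$ events in all.
(c) The bundle of a large piece $q$ has weight at least $|q|$. Rounded up to $\mathcal G$, its weight is at most $(1+\epsilon)|q|$.
(d) The volume transferred in a merge is at most its toll.

**Plans.** Let $M=5\lambda/\epsilon$ and $\kappa=18\lambda$. A *plan* $\pi$ gives each item number $1,\dots,M$ an entry size and a *group* in $\{0,\dots,M\}$. Items with nonzero planned entry size are *imports*. Nonempty groups other than group $0$ are *exports*, and the plan gives each of them a size in $\mathcal G$. Group $0$ has size $1+\epsilon$ at a server and size $0$ at an auxiliary agent.

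The *mass* $m(\pi)$ is the total size of the imports and exports. We allow only plans of mass at most $\kappa$. The *flow* $z(\pi)\in\mathbb Z^{\mathcal G}$ gives, for each size, the number of imports minus the number of exports. The *trivial* plan has no imports or exports. Every other plan has mass at least $\epsilon$. There are $2^{\tilde O(1/\epsilon)}$ plans.

A plan is *valid* for a record if the following hold.

- **(V1)** Every item that has arrived has its planned entry size.
- **(V2)** Every bundle lies within one group.
- **(V3)** Every departed bundle is a whole export, and departed with the size of that export.
- **(V4)** No group has weight exceeding its size. An item that has not arrived weighs its planned entry size.

Each event can only make these conditions harder to meet. Hence *an invalid plan stays invalid*.

A *profile* consists of one valid plan for each agent, with flows summing to zero. Its mass is the sum of their masses. Let $m^*$ be the least mass of a profile at the end of the input. That profile is a profile at all earlier times too.

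**Lemma 4.** Such a profile exists, and $m^*\le80\lambda\,\mathrm{OPT}$.

**Exiled Vertices.** A server that receives foreign vertices must give up some of its small pieces. An *$s$-fragment* is the set of vertices of color $s$ in a small piece, if this set is nonempty.

A merge in which $p$ is small may unite two $s$-fragments. Its *$s$-activity* is then the volume of the smaller one. A merge in which $p$ is large may make $s$-fragments disappear. Its $s$-activity is then their total volume. Other merges have $s$-activity $0$.

**Lemma 5.** For each server $s$ and power of two $e\ge2\epsilon$, a randomized online procedure maintains a set of *exiled* $s$-fragments and a nondecreasing *heat* $h_{s,e}$, initially $0$, with these properties.
(a) The exiled volume is at most $4e$. It is at least $e$ unless all $s$-fragments are exiled.
(b) In a merge, the heat rises by at most $6e$. It rises by at least the volume that stops being exiled. If an exiled fragment takes part, it also rises by at least the $s$-activity.
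(c) The final heat is $O(\lambda e\log k)$ in expectation, and $O(\lambda\log k)$ for every outcome of the random choices.

For $x\ge\epsilon$, let $\operatorname{lev}(x)$ be the power of two in $[2x,4x)$. We run the procedure for all $s$ and all $e\le4\kappa$. The *heat of a nontrivial plan* $\pi$ at a server $s$ is $h_{s,\operatorname{lev}(m(\pi))}$. All other plans have heat $0$. In one merge, the heat of $\pi$ rises by at most $24m(\pi)$.

**The Planning Game.** Events and rises in heat are announced one agent at a time. A *player* starts with the trivial plans and must hold a profile after each announcement. It pays the mass of every plan it gives up (*switching cost*). It also pays every rise in the heat of a plan it holds (*heat cost*). The announcements do not depend on the player's choices.

## 4 Adjusting Schedules

We now turn a player into a partitioning algorithm.

**Routing Large Pieces.** Consider the profile after all events of a merge. An import is *pending* if it has not arrived, and an export is pending if it has not departed. Each past transfer accounts for one import and one export of the same size. Since the flows sum to zero, there is a size-preserving perfect matching between pending exports and pending imports.

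After each merge we keep every matched pair whose ends are still pending and belong to agents with unchanged plans. The other pairs are *broken*. We complete the matching arbitrarily.

The *route* of a large piece starts in the group containing its bundle. From an export, it continues to the group containing the matched import.

**Lemma 6.** Every route ends in group $0$ of a server, called the *destination* of the piece. The volume routed through a group is at most its size.

**Pinning Small Pieces.** Let $m_s$ be the mass of the plan of server $s$. If $\max\{m_s,f_s\}\ge\epsilon$, the *level* of $s$ is $e_s=\operatorname{lev}(\max\{m_s,f_s\})$, and $s$ uses the exiled set for this level. Otherwise $s$ exiles nothing. A small piece with home $s$ is *exiled* if its $s$-fragment is, and *pinned* otherwise. Exiled pieces and small pieces without a home are *free*.

**Lemma 7.** The large pieces with destination $s$ and the pinned pieces with home $s$ have total volume at most $1+\epsilon$.

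**Handling an Edge Insertion.**

- **Step I.** Update the records, exiled sets, profile, matching and levels.
- **Step II.** Move $p_1$ to the server that holds $p_2$.
- **Step III.** Move every large piece to its destination and every pinned piece to its home.
- **Step IV.** While some server has load above $1+2\epsilon$, move one of its free pieces to a server with load below $1$.

In Step IV, the free piece exists by Lemma 7. The receiving server exists because the average load is $1$.

## 5 Analysis

**Proposition 8.** Suppose the player never holds a profile of mass above $2m^*$ and has expected cost $C$. Then the algorithm has expected cost $O(C)+O(\lambda\log k)\,\mathrm{OPT}$.

*Proof.* Consider the potential $\sum_s\max\{0,\operatorname{load}(s)-1-\epsilon\}$. A move in Step IV lowers it by the moved volume. Any other move raises it by at most the moved volume. So it suffices to bound Steps II and III.

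Fix a merge and define:

- $\tau$, its toll;
- $c$, the total mass of the old and new plans of agents whose plan changed;
- $h$, the total rise of $h_{s,e_s}$ over all servers, at their old levels;
- $w$, the volume credited to exports of agents whose plan did not change;
- $\xi$, the sum of the old levels of servers whose level changed.

We show that Steps II and III move volume $O(\tau+c+h+w+\xi)$.

*Step II.* If the merge is not pure, then $|p_1|\le\tau$. Suppose it is pure with home $s$. If $p_1$ or $p_2$ was exiled, then $|p_1|\le4h$ by Lemmas 1(a) and 5(b). Otherwise the two pieces are already together, unless one lay in an export and the other did not lie in the same export. In that case $|p_1|\le c$ if the plan of $s$ changed. If it did not change, then $p_1$ is small by (V2) and is credited to that export, so $|p_1|\le w$.

*Step III for the piece $p$ in a resetting merge.* Here $|p|=\tau$. From now on we consider $p$ only in merges that are not resetting.

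*Step III for existing large pieces.* A transfer has size at most twice its volume and breaks at most two pairs. So the broken pairs have total size at most $c+4\tau$. A large piece that is not transferred keeps its destination unless its old route uses a broken pair or it lies in an export of a new plan. By Lemma 6, these pieces have volume at most $2c+4\tau$. If $p_2$ is large, this also covers $p$, which follows the route of $p_2$ and has volume at most $2|p_2|$.

*Step III when $p$ is large and $p_2$ is small.* Both have the same home $s$. If $p_2$ was exiled, then $|p|\le2|p_2|\le8h$. Otherwise $p$ is on $s$ after Step II, and it moves only if its item lies in an export. Then $|p|\le c+w$.

*Step III for small pieces.* A pinned piece other than $p$ moves only if it was exiled before. The piece $p$ moves only if $p_2$ was exiled before. By Lemmas 1(a) and 5, these moves cost $O(h+\xi)$.

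It remains to sum over all merges. Lemma 2 bounds $\sum\tau$. Every adopted plan is later given up or held at the end, so $\sum c$ is at most twice the switching cost plus $2m^*$. While a plan is held, (V4) limits the credit to its exports to its mass. Hence $\sum w\le\sum c$.

When a level changes, its old value is at most four times the mass of the old or new plan, or it is a value that $\operatorname{lev}(f_s)$ now leaves for good. Since $\operatorname{lev}(f_s)\le16o_s$, we get $\sum\xi\le4\sum c+O(\mathrm{OPT})$.

Finally, consider a contribution to $h$ at level $\operatorname{lev}(m_s)$. Either the player pays it as heat cost, or the player gave up the plan before the rise was announced. In the second case the rise is at most $24$ times that switching cost. All other contributions of $s$ occur at levels $e\le16o_s$. By Lemma 5(c), they total $O(\lambda o_s\log k)$ in expectation. Lemma 4 completes the proof. ∎

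**Theorem 9.** There is a deterministic algorithm with competitive ratio $\tilde O(\epsilon^{-2}\ell\log k)$.

*Proof.* Make the random choices of Lemma 5 arbitrarily. The player keeps its profile while it is valid, and otherwise switches to one of minimum mass. Each event costs at most $m^*$, so the switching cost is $\tilde O(\ell\epsilon^{-2})m^*$. The heat cost is $\tilde O(\ell\log k)$, and it is zero unless $m^*\ge\epsilon$.

Only the last estimate in the proof of Proposition 8 used randomness. At most $4\,\mathrm{OPT}/\epsilon$ servers ever have $f_s\ge\epsilon$, and each contributes $\tilde O(\log k)$ to that estimate. Now apply Lemma 4. ∎

## 6 Randomized Algorithms

The player maintains a *budget* $B$. This is the least value in $\{0,\epsilon,2\epsilon,4\epsilon,\dots\}$ for which a profile of mass at most $B$ currently exists. It depends only on the input, never decreases, and is at most $2m^*$.

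A *phase* is a maximal period with constant budget. The player uses fresh randomness in each phase, and pays at most $B$ when the phase ends. A phase with $B=0$ costs nothing.

Suppose that every phase has expected cost at most $RB$, where $R\ge1$. The budgets grow geometrically, so Lemma 4 and Proposition 8 give the competitive ratio $\tilde O(R+\log k)$. We therefore fix a phase with $B>0$. We also condition on the random choices of Lemma 5, except where we take expectations of heat.

### 6.1 Perturbed Optimization

Let $J$ be a finite set of *features*. Let $\mathcal F_0\supseteq\mathcal F_1\supseteq\cdots$ be nonempty families of subsets of $J$. Each feature has a nondecreasing real *penalty* $\phi_j(t)$. These data are fixed in advance.

Draw independent exponential variables $X_j$ with means $T_j>0$. Let $S_t$ be the set in $\mathcal F_t$ that maximizes $\sum_{j\in S}(X_j-\phi_j(t))$. It is almost surely unique. Let $V_t$ be its value, and let $\Delta_t=V_{t-1}-V_t\ge0$.

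**Lemma 10.** For every feature $j$ and time $t$:
(a) $T_j\Pr[j\in S_{t-1}\setminus S_t]\le\mathbb E[\Delta_t\mathbf 1_{j\in S_{t-1}}]$.
(b) If $\phi_j$ rises by $x$ at time $t$, then $\min\{x,T_j\}\Pr[j\in S_{t-1}]\le2\,\mathbb E[\Delta_t\mathbf 1_{j\in S_{t-1}}]$.

We also use the standard bound $\mathbb E\max_jX_j/T_j\le1+\ln|J|$.

### 6.2 A Tree over the Agents

Place the agents at the leaves of a balanced binary tree with $D=O(\log(\ell/\epsilon))$ levels. A profile gives each node $u$ a *label* $(m_u,z_u)$, the total mass and flow below $u$.

The profile has one feature at each node $u$ with $m_u>0$, and this feature has mean $Dm_u$. At an inner node, it consists of $u$ and the labels of its children, and has no penalty. At a leaf, it consists of $u$ and the plan, and its penalty is the heat of the plan. Let $\mathcal F_t$ contain the feature sets of all current profiles of mass at most $B$. The player holds the profile given by $S_t$.

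**Locality.** Once the label of a node is fixed, the choices below it can be replaced by any other valid choices with that label. Hence the part of $S_t$ below a node is the unique best choice for its label. An announcement for agent $a$ affects these best choices only on the path from the root to $a$.

Walk down this path. As long as the feature at the current node is retained, both children keep their labels, so the subtree off the path is unchanged. If we reach a node of mass zero, nothing below it is given up. Thus all plans that are given up lie below the highest path node $u$ whose feature is lost. Their mass is at most the old value of $m_u$.

**Cost.** A feasible set has at most one feature at each node. Lemma 10(a) therefore bounds the expected switching cost at time $t$ by
$$\sum_{u\text{ on the path}}\ \sum_{j\text{ at }u}\frac{T_j}{D}\Pr[j\in S_{t-1}\setminus S_t]\le\mathbb E\Delta_t .$$
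The heat of a leaf feature $j$ rises by at most $24T_j$. So Lemma 10(b) bounds the expected heat cost by $48\,\mathbb E\Delta_t$. The phase therefore costs $O(\mathbb E[V_0-V_{\rm end}])$.

The masses on each level sum to at most $B$, so $V_0\le D^2B\max_jX_j/T_j$. There are at most $(B/\delta+1)(2B/\epsilon+1)^d$ labels, and $B\le2\kappa N$. Hence $\log|J|=\tilde O(\epsilon^{-1}\log\ell)$.

For $V_{\rm end}$, fix a profile of mass at most $B$ that is valid at the end of the phase, chosen as a function of the input alone. By Lemma 5(c), its expected total heat is $O(\lambda B\log k)$. Thus $\mathbb EV_{\rm end}\ge-O(\lambda B\log k)$. We have proved the following.

**Theorem 11.** There is a randomized algorithm with competitive ratio $\tilde O(\log k+\epsilon^{-1}\log^3\ell)$.

### 6.3 A Tree over Histories

We now remove the dependence of the depth on $\ell$.

**Scripts.** The *history* of an agent is its kind (server or auxiliary), followed by its events. Write it in a fixed-length binary code with $O(\lambda)$ bits per symbol. A *script* consists of a history within the bounds of Lemma 3(b), a stop symbol, and a fixed-length description of a plan valid after that history. The scripts are the leaves of a binary trie with $D=\tilde O(\epsilon^{-2})$ levels.

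Each agent sits at the inner node spelled by its current history. We split each event into single steps from a node to a child. Let $A_u$ be the number of agents that have entered $u$ so far, with $A_{\rm root}=N$.

A *census* is a multiset of $N$ scripts. It gives node $u$ the label $(c_u,n_u,m_u,z_u)$. Here $c_u$ counts its scripts below $u$, $n_u$ counts those with nontrivial plans, and $m_u,z_u$ are their total mass and flow. A census is *feasible* if
$$m_{\rm root}\le B,\qquad z_{\rm root}=0,\qquad c_u\ge A_u\ \text{ for all }u.$$
The feasible censuses shrink over time. A profile of mass at most $B$ at the end of the phase, together with the histories at that time, gives a census that is feasible throughout.

**Slots and Seats.** Node $u$ has *slots* $1,\dots,c_u$, and the $i$-th agent to enter $u$ takes slot $i$. The slot is *open* before this, *occupied* while the agent is at $u$, and *spent* afterwards. Open and occupied slots are *live*. For an inner node $u$ with children $v$,
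$$\#\{\text{live slots of }u\}=c_u-\sum_vA_v=\#\{\text{open slots of the children of }u\}.\tag{1}$$

A set in $\mathcal F_t$ is obtained from a feasible census. At each inner node $u$ with $m_u>0$, it contains:

- the feature consisting of $u$ and the labels of its children, with mean $Dm_u$ and no penalty;
- at most $n_u$ live slots of $u$, called *seats*, each with mean $\kappa$.

Let the heat of an *agent* rise, at each announcement, by the largest rise among its plans. One rise is at most $24\kappa$. By Lemma 5(c), summed over the $O(\lambda)$ levels, the total is at most a fixed $H=\tilde O(\log k)$.

The penalty of a slot starts at $-H-\kappa$. It rises by $\kappa$ when the slot becomes occupied, and afterwards it rises with the heat of its occupant. It is never positive. Hence the number of seats of $S_t$ at $u$ is the minimum of $n_u$ and the number of live slots.

**Tokens.** For every copy of a script with a nontrivial plan in the census of $S_t$, put a *token* in its own slot of that leaf. A token in an open slot also takes an unused seat at the parent node. This continues until it reaches an occupied slot, which happens at the root at the latest. The agent in that slot receives the token's plan. Agents without a token receive the trivial plan.

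**Lemma 12.** Tokens can be inserted one at a time, in any order, without disturbing those already present. After each complete event, the resulting plans form a profile of mass at most $B$.

*Proof.* At most $n_u$ tokens ask for a seat at $u$, and they come from distinct open slots of its children. By (1), there are enough seats.

Each token reaches exactly one agent, so the flows sum to zero and the mass is at most $B$. The history in the token's script extends that agent's history. So the plan is valid for the agent.

If $n_u=c_u$, then every live slot of $u$ holds a token, by (1) and induction from the leaves. An agent without a token therefore sits above a script with the trivial plan. So the trivial plan is valid for it. ∎

**Cost.** A step affects only nodes on the path from the root to the agent's new position. It changes at most two slots: one becomes spent and one occupied, or one gains heat.

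The locality argument of Section 6.2 applies again. Let $u$ be the highest path node whose label feature is lost, if there is one. Outside the subtree of $u$, all label features are retained. The seats at a node are its most valuable live slots. So the only seats outside that subtree that can be lost are the changed slots.

We withdraw the tokens of scripts below $u$, and any token in a seat that was lost or has just become occupied. All other tokens stay in place, and we insert the missing ones by Lemma 12. Only plans of withdrawn tokens are given up.

The tokens below $u$ cost at most $\mathbb E\Delta_t$ in expectation, as before. A token in a changed slot costs at most $\kappa$, which is the mean of that slot. Its expected cost is $O(\mathbb E\Delta_t)$, by Lemma 10(a) for a lost seat and by Lemma 10(b) for a newly occupied one. An agent with a nontrivial plan occupies a seat, so Lemma 10(b) bounds the heat cost in the same way.

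All features have positive value, so $V_{\rm end}\ge0$. There are at most $\sum_un_u\le DB/\epsilon$ seats. Therefore
$$V_0\le\Big(D^2B+\frac{\kappa DB}{\epsilon}\Big)\max_j\frac{X_j}{T_j}+\frac{(H+\kappa)DB}{\epsilon}.$$
Here $\log|J|=O(D)+\tilde O(\epsilon^{-1}\log\ell)$. The phase thus costs $\tilde O(\epsilon^{-6}+\epsilon^{-5}\log\ell+\epsilon^{-3}\log k)B$ in expectation. We use this player if $\log\ell\ge1/\epsilon$, and Theorem 11 otherwise.

**Theorem 13.** There is a randomized algorithm with competitive ratio $\tilde O(\epsilon^{-5}\log\ell+\epsilon^{-3}\log k)$.

In both trees, $S_t$ is found by dynamic programming with one entry for each node and label. The same program computes minimum-mass profiles. It takes $2^{\tilde O(\epsilon^{-2})}\ell^{\tilde O(1/\epsilon)}$ operations, which is polynomial for fixed $\epsilon$.

An augmentation below $1/k$ allows no additional vertex. This gives the following.

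**Corollary 14.** Without augmentation, there are randomized algorithms with ratios $k\,\mathrm{polylog}(k)\log^3\ell$ and $k^5\,\mathrm{polylog}(k)\log\ell$.

## 7 Lower Bound

**Theorem 15.** Let $\mu=\min\{\ell,k,1/\epsilon\}$ be sufficiently large. Every randomized algorithm with capacity $(1+\epsilon)k$ has competitive ratio at least $\mu\cdot2^{-O(\sqrt{\log\mu}\,\log\log\mu)}$.

We construct pieces whose packings encode the words of a code with large distance. The adversary then reveals a random codeword one bit at a time.

**The Code.** Let $r$ be a large integer, and put $b=2^r$ and $\rho=\lfloor b/(8r^3)\rfloor$. Take a binary matrix $P$ with $r\rho$ rows and $b$ columns in which any $\rho$ columns are independent over $\mathbb F_2$. The columns can be chosen greedily, because each must avoid at most $b^{\rho-1}<2^{r\rho}$ vectors.

Let $\Gamma=\{0,\dots,b-1\}^r$. Number the $t=r^2\rho$ pairs consisting of an axis of $\Gamma$ and a row of $P$ by $i=0,\dots,t-1$. For $x\in\Gamma$, let $x^i$ be $x$ with its coordinate on the axis of $i$ set to zero. Let $\beta_i(x)$ be the entry of $P$ in the row of $i$ and in the column given by that coordinate of $x$.

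The *signature* of a word $y\in\{0,1\}^\Gamma$ lists, for each triple $(i,v,\beta)$, the number of $x$ with $x^i=v$, $\beta_i(x)=\beta$ and $y_x=1$. It consists of $2tb^{r-1}$ numbers, each at most $b$. So it takes at most $4rtb^{r-1}\le b^r/2$ bits. Hence some class $\mathcal Y$ of words with a common signature has $|\mathcal Y|\ge2^{b^r/2}$.

**Lemma 16.** Distinct words of $\mathcal Y$ differ in at least $\rho^r$ positions. There is a set of at least $b^r/10$ positions on which $\mathcal Y$ takes every pattern.

*Proof.* The sum modulo $2$ of two words of $\mathcal Y$ lies in the kernel of $P$ on every axis-parallel line. If the sum is nonzero, some line in the last direction has at least $\rho$ nonzero entries. Each of these lies in its own nonzero $(r-1)$-dimensional slice. Induction gives the first claim.

Sauer's lemma [18] states that a family of more than $\sum_{i<a}\binom ni$ binary words of length $n$ takes every pattern on some $a$ positions. The second claim follows from $\sum_{i\le n/10}\binom ni<2^{n/2}$. ∎

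**The Pieces.** Fix $y^*\in\mathcal Y$. For every $x$ and $i$, create pieces $A_{x,i}$ and $B_{x,i}$, and one *connector* of type $(i,x^i,\beta_i(x),y^*_x)$. Assign vectors as follows:
$$\begin{aligned}
A_{x,i}&:\ (1,\ i,\ 0,\ x,\ \|x\|^2),\\
B_{x,i}&:\ (3,\ ti,\ \beta_i(x),\ -x-x^i,\ -\|x\|^2-\|x^i\|^2),\\
\text{type }(i,v,\beta,j)&:\ (-4,\ -ti-((i+j)\bmod t),\ -\beta,\ v,\ \|v\|^2).
\end{aligned}$$
The second index of $A$ is read modulo $t$.

**Lemma 17.** Three pieces have vector sum zero exactly when they are $A_{x,i+j}$, $B_{x,i}$ and a connector of type $(i,x^i,\beta_i(x),j)$, for some $x,i,j$.

*Proof.* Such triples sum to zero. Conversely, the first coordinate forces one piece of each kind. Let the connector have type $(i,v,\beta,j)$. The second coordinate forces the other pieces to be $A_{x',i+j}$ and $B_{x,i}$. The third gives $\beta=\beta_i(x)$.

The remaining coordinates give $x'+v=x+x^i$ and $\|x'\|^2+\|v\|^2=\|x\|^2+\|x^i\|^2$. On the axis of $i$, both $v$ and $x^i$ vanish, so $x'$ and $x$ agree there. On the other axes, $x'+v=2x$ and $\|x'\|^2+\|v\|^2=2\|x\|^2$. This forces $x'=v=x$ on those axes. ∎

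Encode each vector as an integer $\chi$ in a mixed radix system. Choose each radix larger than the absolute value of any sum of three entries in that coordinate. Then three codes sum to zero exactly when their vectors do. Radix $6b$ suffices for $r$ of the coordinates, and radix $b^{O(1)}$ for the other four. So there is a bound $Q=2^{r^2+O(r)}$ with $|\chi|\le Q$ and $tb^r\le Q$.

Choose the largest $r$ with $100Q\le\mu$, and let $u=\lfloor k/(15Q)\rfloor$. Then $u>\epsilon k+2$. A piece with code $\chi$ has $\lfloor k/3\rfloor+u\chi$ vertices, and a connector has $k\bmod3$ more. Each triple in Lemma 17 then has exactly $k$ vertices. Each piece has at least $4k/15-1\ge k/4$ vertices.

**The Sequence.** The adversary first builds these $3tb^r$ pieces from the vertices of $tb^r$ servers. It also merges the vertices of every other server into one full piece.

**Lemma 18.** Every schedule of these pieces with capacity $(1+\epsilon)k$ determines a word $y\in\mathcal Y$ such that $B_{x,i}$ shares a server with $A_{x,i+y_x}$ for all $x,i$. Every word of $\mathcal Y$ arises from a schedule with capacity $k$.

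*Proof.* A full piece occupies a server alone, and no server can hold four of the other pieces. So the remaining $tb^r$ servers hold three pieces each. A triple with positive code sum has at least $k-2+u>(1+\epsilon)k$ vertices. All codes together sum to zero, so every triple has sum zero and is described by Lemma 17.

For fixed $x$, the pairs of $A$- and $B$-pieces form a perfect matching of a cycle of length $2t$. So the value $j$ is the same for all $i$, and we call it $y_x$. The word $y$ uses exactly the available connectors if and only if it has the signature of $y^*$. This proves both claims. ∎

The adversary now goes through the set of positions from Lemma 16. For each position $x$, it tosses a fair coin $j\in\{0,1\}$ and merges $B_{x,0}$ with $A_{x,j}$. By Lemmas 16 and 18, every outcome is a legal input. The full pieces need not move, so $\mathrm{OPT}\le tb^r$.

*Proof of Theorem 15.* Each toss disagrees with the algorithm's current word with probability $1/2$. The algorithm must then change its word in at least $\rho^r$ positions. For each such position $x$ and each $i$, the pieces $A_{x,i}$ and $B_{x,i}$ are together in exactly one of the two schedules. So one of them moves, and the change costs at least $t\rho^r/4$.

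The expected total cost is at least $tb^r\rho^r/80$. Hence the ratio is at least $\rho^r/80=2^{r^2-O(r\log r)}$. Since $\log\mu=r^2+O(r)$, the theorem follows. ∎

## A Omitted Proofs

### A.1 Proof of Lemma 1

Let $q\subseteq p$ be the piece at which the home of $p$ was last computed. The two have equal rank, so $|q|>|p|/2$. If the home is $s$, more than half of $q$ has color $s$. If $p$ is stray, at most half of $q$ has color $\sigma(p)$. This gives (a) and (b).

For (c), consider the pieces with home $s$ at any one time. In those with $\sigma(p)=s$, the vertices of other colors are misplaced and sent to $s$. They have volume at most $o_s$. In the remaining pieces, all vertices of color $s$ are misplaced. By (a), the other colors contribute at most $3o_s$ there. ∎

### A.2 Proof of Lemma 2

Give a vertex of $p$ *progress* $1$ in a merge if the rank of its piece rises, and progress $|p_1|/|p|$ otherwise. We have $|p_1|/|p|\le\ln(|p|/|p_2|)$. So a vertex gains progress at most $1+\ln2<2$ in all merges whose result has a given rank.

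We claim that the toll is at most $8$ times the volume-weighted progress of the misplaced vertices of $p$. We use Lemma 1(b).

- In a resetting merge, $p$ or $p_2$ is stray. So volume at least $|p|/8$ is misplaced, and every vertex has progress $1$.
- In a mixed merge, $p_1$ or $p$ is stray. If $p_1$ is stray, misplaced volume at least $|p_1|/4$ has progress $1$. If $p$ is stray, misplaced volume at least $|p|/4$ has progress at least $|p_1|/|p|$.

There are at most $\log k+2$ ranks, of which $\lambda$ are large. Summing the claim gives both bounds. ∎

### A.3 Proof of Lemma 3

(a) A new auxiliary agent is used only for a large piece whose rank exceeds those of both its parts. Such pieces of rank $i$ are pairwise disjoint, so there are at most $\ell2^{-i}$ of them. The sum over $i\ge\log\epsilon$ is at most $2\ell/\epsilon$.

(d) A pure merge transfers nothing, and a mixed merge transfers at most $p_1$. A resetting merge has toll $|p|$. In every case, a transferred piece has lower rank than $p$.

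(b) Consider all bundles at the end, departed or not. Identify each with the last piece it represented. By the preceding remark on ranks, a vertex lies in at most $\lambda$ of these pieces. Their total volume is thus at most $\lambda\ell$. At one server it is at most $4\lambda$, by Lemma 1(a). An auxiliary agent ends with at most one bundle, so there it is at most $1$.

Each item accounts for its own part of its bundle, and this part has volume at least $\epsilon$. There are no more joins or departures than items. The number of weight increases is at most the number of items plus the credited volume divided by $\delta$. Since $1/\delta=\tilde O(\epsilon^{-2})$, the bounds follow.

(c) The lower bound is immediate by induction. For the upper bound, we show that a piece $q$ of rank $\log\epsilon+j$ has weight at most $(1+\eta)^{2j+1}|q|$.

Consider one of its items, accounting for volume $v\ge\epsilon$. If the item came from a transfer, the transferred piece had lower rank. By induction, the entry size plus the credit is at most $(1+\eta)^{2j}v$. Rounding the credit adds at most $\delta\le\eta v$. Summing over the items proves the claim. After rounding up to $\mathcal G$, the factor is at most $(1+\eta)^{2\lambda}\le e^{\epsilon/2}\le1+\epsilon$. ∎

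### A.4 Proof of Lemma 4

Use the final records. Give each item its actual entry size. Make each departed bundle an export of the size with which it departed.

For each stray final large piece $q$, make its bundle an export whose size is its weight rounded up to $\mathcal G$. Add an import of that size to group $0$ of $\sigma(q)$, using the next free item number. Put all remaining items into group $0$, and give unused item numbers entry size $0$.

A server gets at most $1/\epsilon$ additional items, so $M$ item numbers suffice. The flows sum to zero. By Lemma 3(c), group $0$ of a server has weight at most $1+\epsilon$. Group $0$ of an auxiliary agent has weight $0$, since its piece is stray. Hence (V1)–(V4) hold.

By the volume bound in A.3, each plan has mass at most $(1+\epsilon)(8\lambda+1)\le\kappa$. The transferred volume is at most $16\lambda\,\mathrm{OPT}$, by Lemmas 2 and 3(d). The stray final pieces have volume at most $4\,\mathrm{OPT}$. So the total mass is at most $2(1+\epsilon)(16\lambda+4)\,\mathrm{OPT}\le80\lambda\,\mathrm{OPT}$. ∎

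### A.5 Proof of Lemma 5

Suppose the $s$-fragments have total volume $v$ at some time. Then the remaining $s$-activity is at most $v(1+\log k)$. Indeed, a vertex is on the smaller side at most $\log k$ times and disappears at most once.

The procedure works in epochs. At the start of an epoch, greedily pack the fragments into $R$ *blocks* of volume in $[2e,3e)$, leaving a remainder of volume below $2e$. If $R=0$, exile all fragments for the rest of the input.

Otherwise, when two fragments unite, the union takes the place of the larger one. Charge the activity of each merge to each of the at most two blocks involved. A block is *spoiled* once its charge exceeds $e$. The epoch ends when more than half of the blocks are spoiled. We exile a uniformly random unspoiled block, and draw again whenever it becomes spoiled.

The heat rises by the activity of every merge involving an exiled fragment, and by the volume of every exiled block that is given up. An unspoiled block has volume in $[e,4e]$, and one merge has activity below $2\epsilon\le e$. This gives (a) and (b). It also shows that each draw contributes heat $O(e)$.

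The blocks and the times at which they are spoiled do not depend on the draws. At least half of the blocks are unspoiled just before the last merge of an epoch, and drawing one of them ends the draws for that epoch. So an epoch has at most two draws in expectation. It always has at most $R\le1/e$ draws.

A completed epoch that starts with volume $v$ has activity at least $Re/4\ge v/20$. Hence $O(\log k)$ epochs start with $v$ in any one dyadic interval. At most $\lambda$ such intervals occur while $R\ge1$, so there are $O(\lambda\log k)$ epochs. The final period with $R=0$ adds heat at most $\min\{2e,1\}(1+\log k)$. This gives (c). ∎

### A.6 Proof of Lemma 6

By (V4), sizes do not decrease along a route. Suppose a route entered a cycle. All groups on the cycle would have equal size, so each would be filled by the import from its predecessor on the cycle. But the first such group on the route also contains the piece's bundle, or a second import through which the route entered. This violates (V4).

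So every route ends in a group $0$. It cannot be that of an auxiliary agent, which has size zero.

A bundle weighs at least the volume of its piece. By induction along the routes, a pending import carries at most its size. The volume bound now follows from (V4). ∎

### A.7 Proof of Lemma 7

If all $s$-fragments are exiled, no piece is pinned at $s$, and Lemma 6 applies.

Otherwise, the pieces that reach $s$ through imports have volume at most $m_s$. All other pieces in question have home $s$. They contain volume at most $f_s$ of other colors, and no exiled vertex of color $s$.

If $s$ has a level, the total is at most $m_s+f_s+1-e_s\le1$. If it has none, then $m_s=0$ and $f_s<\epsilon$, so the total is at most $1+\epsilon$. ∎

### A.8 Proof of Lemma 10

Condition on all variables other than $X_j$. Let $X_j+a_t$ be the best value of a set in $\mathcal F_t$ containing $j$, and let $b_t$ be the best value of a set not containing $j$. We allow the value $-\infty$. Both $a_t$ and $b_t$ are nonincreasing. We may assume $a_{t-1}>-\infty$.

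Put $Y=X_j+a_{t-1}-b_{t-1}$ and $y=a_{t-1}-a_t\in[0,\infty]$. Then $j\in S_{t-1}$ exactly when $Y>0$. Given this event, memorylessness shows that $Y$ stochastically dominates an exponential variable with mean $T_j$. On this event we also have $\Delta_t\ge\min\{y,Y\}$, and $j\notin S_t$ implies $Y\le y$. Hence
$$\mathbb E[\Delta_t\mid Y>0]\ \ge\ T_j\big(1-e^{-y/T_j}\big)\ \ge\ T_j\Pr[j\notin S_t\mid Y>0].$$
This proves (a). In case (b) we have $y\ge x$, and the middle expression is at least $\frac12\min\{x,T_j\}$. Averaging over the other variables completes the proof. ∎
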